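\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pt}{pt}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\ko}{\Bbbk}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hr}{\tilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{\underline{X}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Intersection homology of moment-angle spaces]{Intersection homology of
moment-angle spaces and composition of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

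\begin{abstract}
The moment-angle space $\Z_P$ of a nonsimple polytope $P$ is a singular
intersection of quadrics, and its multigraded Betti numbers are in general not
symmetric. We compute its middle intersection homology. For this purpose
weighted homology groups of a polytope are introduced. They are defined by flags
of faces and an integer weight on each facet. We prove the following:
(1) for every polytope $P$ the intersection homology of $\Z_P$ is multigraded,
is given by an analogue of Hochster's formula, and satisfies multigraded
Poincar\'e duality; (2) the formula remains valid when the circles in $\Z_P$ are
replaced by arbitrary pseudomanifolds; (3) the multigraded intersection Betti
numbers of a composition $P(P_1,\ldots,P_m)$ are expressed through those of the
$P_i$ and the weighted homology of $P$; (4) for generic iterated polytopes the
summands are the homology groups of posets of faces selected by a weighted
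majority rule.
\end{abstract}

\maketitle

\section{Introduction}\label{sectIntro}

A simple $n$-polytope $P$ with $m$ facets defines a moment-angle manifold $\Z_P$
of dimension $m+n$. Its homology is described by the formula
\begin{equation}\label{eqHochster}
H_p(\Z_P)\cong\bigoplus_{J\subseteq[m]}\Hr_{p-|J|-1}\bigl((K_P)_J\bigr),
\end{equation}
where $K_P$ is the nerve of the covering of $\partial P$ by facets and $(K_P)_J$
is its full subcomplex on $J$; see \cite{BP}, \cite{BM}. By Hochster's theorem
\cite{Hoch} the dimensions of the summands are the multigraded Betti numbers of
the Stanley--Reisner algebra $\ko[K_P]$. Poincar\'e duality matches $J$ with its
complement, and this symmetry reflects the Gorenstein property of $\ko[K_P]$.

A.\,Ayzenberg and V.\,Buchstaber \cite{AB} extended the construction to
nonsimple polytopes and showed that \eqref{eqHochster} still holds. Later
Ayzenberg \cite{Ayz} computed the multigraded Betti numbers of the compositions
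$P(P_1,\ldots,P_m)$ of G.\,Agnarsson \cite{Agn}, which are usually nonsimple. He
also raised the general question of describing the cohomology of $\Z_P$ for
nonsimple $P$. The main structural property which is lost in this setting is
duality, since $\Z_P$ has singularities over the nonsimple faces.

For toric varieties of nonsimple polytopes the standard remedy is the
intersection homology of M.\,Goresky and R.\,MacPherson \cite{GM1}, \cite{GM2}.
It leads to Stanley's generalized $h$-vector \cite{St}. That computation uses the
hard Lefschetz theorem and does not apply to $\Z_P$, which is a real variety and
may have strata of odd codimension. The topology of some singular intersections
of quadrics is studied in \cite{ALL}, and the equivariant intersection
cohomology of some four-dimensional pseudomanifolds with a torus action in
\cite{KK}. We know of no earlier general computation of the intersection
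homology of $\Z_P$.

In this work we carry out the computation for all polytopes and over any field.
The answer for the lower middle perversity is as follows. Fix $J\subseteq[m]$.
Call a chain of proper faces $F_j\subset\ldots\subset F_1$ admissible if for each
$h$
$$
2h-2\geqslant \operatorname{codim}F_h+
\#\{i\notin J\mid F_h\subseteq\mathcal{F}_i\}-
\#\{i\in J\mid F_h\subseteq\mathcal{F}_i\},
$$
where $\mathcal{F}_i$ are the facets. The summand indexed by $J$ is the homology
of the complex of those linear combinations of admissible chains whose boundary
is again such a combination. Thus the single middle perversity on $\Z_P$ turns
into $2^m$ different perversities on $P$. The idea of truncating the summands of
a direct image according to their weights comes from the weighted cohomology of
M.\,Goresky, G.\,Harder and R.\,MacPherson \cite{GHM}, and we borrow their term.
The contents are as follows.

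\begin{enumerate}
\item We define the space $\Z_P(X_1,\ldots,X_m)$, in which the circles are
replaced by pseudomanifolds, and describe its local structure. Section
\ref{sectSpaces}.

\item The weighted homology $W_*(P;w)$. It satisfies a duality, and for simple
polytopes it reduces to the homology of full subcomplexes of $K_P$. Section
\ref{sectWeighted}.

\item The main theorem \ref{thmMain} expresses the intersection homology of
$\Z_P(X_1,\ldots,X_m)$ through $W_*(P;w)$ and the intersection homology of the
$X_i$. It is a counterpart of the decomposition of polyhedral products due to
A.\,Bahri, M.\,Bendersky, F.\,R.\,Cohen and S.\,Gitler \cite{BBCG}. Section
\ref{sectMain}.

\item In section \ref{sectBetti} we obtain the analogue of \eqref{eqHochster} and
the multigraded duality. We also prove the bound
$\dim IH_*(\Z_P)\geqslant2^{m-n}$ for polytopes with at least one simple vertex.
We have not been able to prove this bound for all polytopes.

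\item In section \ref{sectComp} we compute the multigraded intersection Betti
numbers of compositions and of the iterated polytopes $P(l_1,\ldots,l_m)$ from
\cite{BBCGit}.
\end{enumerate}

We use the following conventions. All chains have coefficients in a field $\ko$.
The reduced homology of a poset is that of its order complex, and
$\Hr_{-1}(\varnothing)=\ko$. A proper face is a nonempty face different from the
polytope. The standard simplex in $\Ro^I$ is denoted by $\triangle_I$.

A number $\eps\in\{0,1\}$ is fixed throughout, and for $q\in\Zo$ we put
$$
\tau(q)=\left\lceil\frac{q+2-\eps}{2}\right\rceil .
$$
The function $q\mapsto q-\tau(q)$, $q\geqslant2$, is the lower middle perversity
if $\eps=0$ and the upper middle perversity if $\eps=1$. The symbol $IH_*$ refers
to this perversity. When both values are needed we write $\eps$ as an upper
index. Note that
\begin{equation}\label{eqTau}
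\tau(q+q')\leqslant\tau(q)+\tau(q'),\qquad\mbox{and}\qquad
\tau(q)\geqslant2\mbox{ for }q\geqslant2.
\end{equation}

\section{Polytopes and moment-angle spaces}\label{sectSpaces}

\begin{defin}
A polytope $P\subseteq\triangle_{[m]}$ is called a \textbf{section} if
$P=L\cap\triangle_{[m]}$ for a linear subspace $L\subseteq\Ro^m$ which meets the
relative interior of $\triangle_{[m]}$.
\end{defin}

Every polytope of positive dimension with $m$ facets is affinely equivalent to a
section whose facets are cut out by the $m$ coordinate hyperplanes. These are the
natural stochastic polytopes of \cite[sect.~3]{Ayz}. It is convenient to allow
redundant coordinates as well.

For a nonempty face $F$ of a section $P$ let $c(F)$ be its codimension and
$$
I(F)=\{i\in[m]\mid t_i=0\mbox{ on }F\}.
$$
Then $F=P\cap\{t_i=0,\ i\in I(F)\}$ and $c(F)\leqslant|I(F)|$. We call $F$
\textbf{simple} if $c(F)=|I(F)|$, and $P$ simple if all its faces are simple. The
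nerve-complex $K_P$ consists of all subsets of the sets $I(F)$. If $P$ is simple
of dimension $n$, then $K_P$ is an $(n-1)$-sphere, possibly with ghost vertices.

Let $F$ be a proper face, $I=I(F)$, and let $t\mapsto t_I$ be the projection to
$\Ro^I$. The \textbf{face figure} $P/F=L_I\cap\triangle_I$ is a section of
dimension $c(F)-1$. Its nonempty faces correspond to the faces $G\supsetneq F$ of
$P$, and this correspondence preserves $c(G)$ and $I(G)$.

By a pseudomanifold we mean a semialgebraic stratified pseudomanifold without
strata of codimension one.

\begin{defin}
Let $P\subseteq\triangle_{[m]}$ be a section of dimension $n$ and
$X_i\subset\Ro^{N_i}$ compact pseudomanifolds of dimensions $d_i\geqslant1$. The
space $\Z_P(\Xs)=\Z_P(X_1,\ldots,X_m)$ is the image of the map
$$
\rho\colon P\times\prod_iX_i\to\prod_i\Ro^{1+N_i},\qquad
\rho(t,x)=(t_i,t_ix_i)_{i\in[m]}.
$$
\end{defin}

So the factor $X_i$ is collapsed to a point wherever $t_i=0$. Let
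$\pi\colon\Z_P(\Xs)\to P$ be the projection. We stratify $\Z_P(\Xs)$ by the sets
\begin{equation}\label{eqStrata}
\relint F\times\prod_{i\notin I(F)}S_i,
\end{equation}
where $F$ is a nonempty face and $S_i$ is a stratum of $X_i$. The dimension of
$\Z_P(\Xs)$ is $n+\sum d_i$. The codimension of \eqref{eqStrata} is
$q(F)+\sum_{i\notin I(F)}\operatorname{codim}S_i$, where
\begin{equation}\label{eqQ}
q(F)=c(F)+\sum_{i\in I(F)}d_i .
\end{equation}
For a proper face $q(F)\geqslant2$.

\begin{ex}\label{exMomentAngle}
The space $\Z_P(S^1,\ldots,S^1)$ is the moment-angle space
$$
\Z_P=\{z\in\Co^m\mid(|z_1|^2,\ldots,|z_m|^2)\in P\}.
$$
The identification sends $\rho(t,x)$ to $(\sqrt{t_i}\,x_i)_{i\in[m]}$.
\end{ex}

\begin{ex}\label{exComposition}
Let $P_i\subseteq\triangle_{[l_i]}$ be sections. Their composition \cite{Agn},
\cite{Ayz} is
$$
P(P_1,\ldots,P_m)=\{(t_1y_1,\ldots,t_my_m)\mid t\in P,\ y_i\in P_i\}.
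$$
It is again a section. Its nonempty faces correspond to a nonempty face $F$ of
$P$ together with a nonempty face of $P_i$ for each $i\notin I(F)$. The same
formula $(\sqrt{t_i}\,x_i)_{i\in[m]}$ gives a stratified semialgebraic
homeomorphism
$$
\Z_P(\Z_{P_1},\ldots,\Z_{P_m})\cong\Z_{P(P_1,\ldots,P_m)}.
$$
This is the reason to allow singular spaces $X_i$.
\end{ex}

Choose a point $b_G$ in the relative interior of each nonempty face $G$,
including $G=P$, and consider the resulting barycentric subdivision of $P$. For a
proper face $F$ let $N_F$ be the full subcomplex on the vertices $b_G$,
$G\supsetneq F$. The open star of $b_F$ is
$$
V_F=\{(1-s)y+sz\mid y\in\relint F,\ z\in N_F,\ 0\leqslant s<1\}.
$$
We write $\cone Y$ for the open cone over a compact space $Y$.

\begin{lemma}\label{lemLocal}
Let $I=I(F)$ and $Y_F=\Z_{P/F}((X_i)_{i\in I})$. There is a stratified
semialgebraic homeomorphism
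$$
\pi^{-1}(V_F)\cong\relint F\times\cone Y_F\times\prod_{i\notin I}X_i,
$$
in which $s$ is the cone coordinate. Here $\dim Y_F=q(F)-1$.
\end{lemma}

\begin{proof}
The map $z\mapsto z_I/\sum_{i\in I}z_i$ sends each $b_G$, $G\supsetneq F$, to a
relative interior point of the corresponding face of $P/F$. It maps the simplices
of $N_F$ projectively onto the simplices of a barycentric subdivision of $P/F$.
Hence it is a homeomorphism $N_F\cong P/F$, and
$V_F\cong\relint F\times\cone(P/F)$.

The coordinates $t_i$, $i\notin I$, are positive on $V_F$, so the corresponding
factors are never collapsed. For $i\in I$ the coordinate $t_i$ vanishes exactly
when $s=0$ or $z_i=0$. These are the identifications which define $\cone Y_F$.
\end{proof}

By induction on $n$ the lemma shows that $\Z_P(\Xs)$ is a pseudomanifold.

\section{Weighted homology of a polytope}\label{sectWeighted}

A \textbf{flag} of degree $j\geqslant0$ is a chain
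$\sigma=(F_j\subset\ldots\subset F_1)$ of $j$ distinct proper faces of $P$. The
number $h$ is called the \textbf{height} of $F_h$ in $\sigma$. Let $C(P)$ be the
chain complex spanned by the flags, with
$$
\partial\sigma=\sum_{h=1}^j(-1)^{j-h}(\sigma\setminus F_h).
$$
To a flag corresponds the oriented simplex
$[\sigma]=[b_{F_j},\ldots,b_{F_1},b_P]$. In this way $C(P)$ is the simplicial
chain complex of the pair $(P,\partial P)$.

For $w\in\Zo^m$ put $w(F)=\sum_{i\in I(F)}w_i$.

\begin{defin}\label{defWeighted}
A flag $(F_j\subset\ldots\subset F_1)$ is called \textbf{$w$-admissible} if
$$
2h\geqslant c(F_h)+w(F_h)+2-\eps\quad\mbox{for }h=1,\ldots,j.
$$
Let $C(P;w)$ consist of all $\xi\in C(P)$ such that both $\xi$ and $\partial\xi$
are linear combinations of $w$-admissible flags. The homology $W_*(P;w)$ of this
complex is called the \textbf{weighted homology} of $P$.
\end{defin}

These groups depend only on the poset of the sets $I(F)$, hence only on the
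nerve-complex $K_P$.

\begin{prop}[Duality]\label{propDuality}
If $\dim P=n$, then $W^0_j(P;w)\cong W^1_{n-j}(P;-w)^*$.
\end{prop}

\begin{proof}
Stratified by its open faces, $P$ is a compact oriented stratified pseudomanifold
in the wider sense of \cite{Fr}, where strata of codimension one are allowed. For
such a space and any integer function $\bar p$ on the singular strata there are
groups $I^{\bar p}H_*$, defined by allowable chains modulo the singular set
\cite[ch.~6]{Fr}. They can be computed in any full triangulation, for example in
the barycentric subdivision. Over a field, $I^{\bar p}H_j$ is dual to
$I^{\bar q}H_{n-j}$ whenever $\bar p(S)+\bar q(S)=\operatorname{codim}S-2$ for
all singular strata $S$ \cite[Th.~7.1.4, 8.2.4]{Fr}.

The simplex $[\sigma]$ meets $\relint F_h$ in dimension $j-h$, and it meets no
other open proper face. Therefore $W^\eps_*(P;w)=I^{\bar p}H_*(P)$ for
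$\bar p(F)=c(F)-\tau(c(F)+w(F))$. The two perversities in the statement are
complementary, because for all integers $c,u$
$$
\left\lceil\frac{c+u+2}{2}\right\rceil+
\left\lceil\frac{c-u+1}{2}\right\rceil=c+2 .
$$
\end{proof}

We need a version of $C(P;w)$ with coefficients in chain complexes. Let
$A_1,\ldots,A_m$ be nonnegatively graded chain complexes and $d\in\Zo^m$. Let
$$
\A\subseteq C(P)\otimes A_1\otimes\ldots\otimes A_m
$$
be spanned by the elements $\sigma\otimes a_1\otimes\ldots\otimes a_m$, with
$a_i$ homogeneous of degree $k_i$, such that $\sigma$ is $(d-2k)$-admissible. In
the notation \eqref{eqQ} this condition reads
\begin{equation}\label{eqAdmissible}
h+\sum_{i\in I(F_h)}k_i\geqslant\tau(q(F_h))\quad\mbox{for all }h .
\end{equation}
Define the chain complex
$$
B(P;A)=\{\xi\in\A\mid\partial\xi\in\A\}.
$$
If each $A_i$ is $\ko$ in degree $0$, then $B(P;A)=C(P;d)$.

\begin{lemma}\label{lemFormal}
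There is an isomorphism, natural with respect to chain maps of the $A_i$,
$$
H_p(B(P;A))\cong\bigoplus_{k\in\Zo^m_{\geqslant0}}
W_{p-k_1-\ldots-k_m}(P;d-2k)\otimes H_{k_1}(A_1)\otimes\ldots\otimes H_{k_m}(A_m).
$$
\end{lemma}

\begin{proof}
A chain map $A_i\to A_i'$ preserves condition \eqref{eqAdmissible}, so it induces
a map of the complexes $B$. Let $D$ be a homotopy between two chain maps $f$ and
$g$, extended to the tensor product with the usual signs. It raises $k_i$, hence
it also preserves \eqref{eqAdmissible}. For $\xi\in B(P;A)$ we get $D\xi\in\A'$
and
$$
\partial D\xi=f\xi-g\xi-D\partial\xi\in\A'.
$$
Thus $D$ restricts to a homotopy on $B$, and homotopic maps act in the same way
on $H_*(B)$.

Over a field $A_i$ is homotopy equivalent to $H_*(A_i)$ with zero differential,
and the homotopy class of a chain map is determined by its effect on homology. So
we may replace each $A_i$ by its homology, naturally. After that $\partial$
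preserves every $k_i$, and $B$ is the direct sum of the complexes
$C(P;d-2k)\otimes\bigotimes_iH_{k_i}(A_i)$.
\end{proof}

Let $B_r\subseteq B(P;A)$ be the subcomplex of the chains which involve only
faces of codimension at most $r$. Then $B_0=\bigotimes_iA_i$ and $B_n=B(P;A)$.
For a chain complex $E$ and $e\in\Zo$ let $E\langle e\rangle$ be the subcomplex
which consists of the cycles of degree $e$ and all chains of higher degree. Its
homology is that of $E$ in degrees $\geqslant e$, and zero in lower degrees. Put
$$
T_F=B(P/F;(A_i)_{i\in I(F)})\bigl\langle\tau(q(F))-1\bigr\rangle .
$$
We regard the flags of $P/F$ as flags of $P$, and write $F\ast\eta$ for the
result of adding $F$ as the smallest face to each flag of $\eta$.

\begin{lemma}\label{lemFiltration}
For $r\geqslant1$ the maps $\eta\mapsto F\ast\eta$ induce an isomorphism
$$
\bigoplus_{c(F)=r}\Bigl(T_F\otimes\bigotimes_{i\notin I(F)}A_i\Bigr)
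\longrightarrow B_r/B_{r-1},
$$
which raises the degree by one and anticommutes with the differentials.
\end{lemma}

\begin{proof}
A chain involving faces of codimension at most $r$ is uniquely written as
$\xi=\xi'+\sum_{c(F)=r}F\ast\eta_F$, where $\xi'$ involves only faces of smaller
codimension. We have $\partial(F\ast\eta)=\eta-F\ast\partial\eta$.

Fix $F$, put $I=I(F)$ and $A''=\bigotimes_{i\notin I}A_i$. Let $E$ be the part of
the space $\A$ for $P/F$ which lies in degrees $\geqslant\tau(q(F))-1$. Adding
$F$ to a flag $\sigma'$ does not change the heights of the other faces, and $F$
gets the height $\deg\sigma'+1$. Hence, by \eqref{eqAdmissible},
$F\ast\eta\in\A$ if and only if $\eta\in E\otimes A''$.

So if $\xi\in B_r$, then $\eta_F$ and $\partial\eta_F$ lie in $E\otimes A''$. The
differential of $A''$ preserves this space. Therefore the two conditions mean
that $\eta_F$ lies in
$$
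\{\eta\in E\mid\partial\eta\in E\}\otimes A''=T_F\otimes A''.
$$
Conversely, if $\eta\in T_F\otimes A''$, then $F\ast\eta$, $\eta$ and
$F\ast\partial\eta$ all belong to $\A$, so $F\ast\eta\in B_r$. Thus the map
$\xi\mapsto(\eta_F)_F$ is surjective, and its kernel is $B_{r-1}$.
\end{proof}

There are two cases in which the weighted homology is the homology of a space.

\begin{prop}\label{propSimple}
If $P$ is simple, then $W_j(P;w)\cong\Hr_{j-1}((K_P)_J)$, where
$J=\{i\mid w_i<\eps\}$.
\end{prop}

\begin{proof}
By proposition \ref{propDuality} and Alexander duality in the sphere $K_P$ it is
enough to treat $\eps=0$. Let $C_J(P)$ be spanned by the flags all of whose faces
satisfy $I(F)\subseteq J$. Its homology in degree $j$ is $\Hr_{j-1}((K_P)_J)$.
For these faces $c(F)+w(F)\leqslant0$, so $C_J(P)\subseteq C(P;w)$. We prove by
induction on $\dim P$ that the inclusion is a quasi-isomorphism. For a point both
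complexes are $\ko$.

Filter both complexes as in lemma \ref{lemFiltration} and compare the summands of
a face $F$, with $I=I(F)$. The figure $P/F$ is the simplex $\triangle_I$, and by
induction $W_j(P/F;w_I)=\Hr_{j-1}((\partial\Delta_I)_{J\cap I})$, where
$\partial\Delta_I$ is the complex of proper subsets of $I$.
\begin{itemize}
\item If $I\subseteq J$, then $\tau(c(F)+w(F))\leqslant1$ and $T_F=C(P/F;w_I)$.
The map of summands is the inclusion $C_J(P/F)\subseteq C(P/F;w_I)$, which is a
quasi-isomorphism by induction.
\item If $I\cap J=\varnothing$, then $W_*(P/F;w_I)$ lies in degree $0$, while
$\tau(c(F)+w(F))\geqslant2$. So $T_F$ is acyclic.
\item In the remaining case $W_*(P/F;w_I)=0$, and $T_F$ is acyclic again.
\end{itemize}
In the last two cases $F$ does not contribute to $C_J(P)$. This completes the
induction.
\end{proof}

\begin{prop}\label{propMajority}
Suppose that $|w(F)|\geqslant c(F)$ for every proper face $F$. Then
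$W_j(P;w)\cong\Hr_{j-1}(M_w)$, where $M_w$ is the poset of proper faces with
$w(F)<0$.
\end{prop}

\begin{proof}
The height of a face $F$ in any flag lies between $1$ and $c(F)$. So the
inequality of definition \ref{defWeighted} always holds if $w(F)\leqslant-c(F)$,
and never holds if $w(F)\geqslant c(F)$. Thus the admissible flags are exactly
the chains in $M_w$.
\end{proof}

\section{Intersection homology of the spaces $\Z_P(\Xs)$}\label{sectMain}

We work with compact semialgebraic chains, that is, with simplicial chains of
semialgebraic triangulations identified under subdivision. They admit cross
products and direct images under continuous semialgebraic maps. The direct image
of a $k$-chain is zero if its support is mapped to a set of dimension less than
$k$. A $k$-chain $\xi$ on a pseudomanifold $Y$ is \textbf{allowable} if
$$
\dim(|\xi|\cap S)\leqslant k-\tau(q)
$$
for each stratum $S$ of codimension $q>0$. The allowable chains with allowable
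boundary form the complex $IC(Y)$, whose homology is $IH_*(Y)$. A semialgebraic
map $Y\to Y$ which sends each stratum to itself acts on $IC(Y)$.

We use the following standard properties of intersection homology \cite{GM1},
\cite{GM2}, \cite{Fr}.

\begin{itemize}
\item[(a)] It does not depend on the stratification, satisfies excision for open
subsets, and does not change under the product with an open convex set.
\item[(b)] (The cone formula.) Let $Y$ be compact of dimension $q-1\geqslant1$.
The group $IH_{k+1}(\cone Y,\cone Y\setminus\mbox{apex})$ vanishes for
$k<\tau(q)-1$. For $k\geqslant\tau(q)-1$ taking cones over cycles identifies
$IH_k(Y)$ with this group.
\item[(c)] (The K\"unneth formula.) For each of the two middle perversities the
cross product $IH_*(Y)\otimes IH_*(Y')\to IH_*(Y\times Y')$ is an isomorphism
\cite{CGJ}, \cite[sect.~6.4]{Fr}. By the five lemma the same holds if $Y$ is
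replaced by a pair $(Y,U)$ with $U$ open.
\end{itemize}

\begin{thm}\label{thmMain}
Let $P\subseteq\triangle_{[m]}$ be a section and $X_1,\ldots,X_m$ compact
pseudomanifolds of dimensions $d_1,\ldots,d_m\geqslant1$. Then
$$
IH_p(\Z_P(\Xs))\cong\bigoplus_{k\in\Zo^m_{\geqslant0}}
W_{p-k_1-\ldots-k_m}(P;d-2k)\otimes
IH_{k_1}(X_1)\otimes\ldots\otimes IH_{k_m}(X_m).
$$
The isomorphism commutes with the semialgebraic self-maps of the $X_i$ which send
each stratum to itself.
\end{thm}

\begin{proof}
Put $A_i=IC(X_i)$, $B=B(P;A)$ and $Z=\Z_P(\Xs)$. Define
$$
\Phi(\sigma\otimes\xi_1\otimes\ldots\otimes\xi_m)=
\rho_*([\sigma]\times\xi_1\times\ldots\times\xi_m).
$$
This map commutes with the self-maps in the statement. By lemma \ref{lemFormal}
it suffices to show that $\Phi$ is a quasi-isomorphism $B\to IC(Z)$, for any
choice of the points $b_G$. In the first two steps
$\sigma\otimes\xi_1\otimes\ldots\otimes\xi_m$ is a generator of $\A$, with
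$\sigma=(F_j\subset\ldots\subset F_1)$, $\deg\xi_i=k_i$ and $p=j+\sum k_i$.

1) \emph{On $\A$ we have $\partial\Phi=\Phi\partial$.} For $j=0$ this is clear.
For $j\geqslant1$ the geometric boundary of $[\sigma]$ differs from
$[\partial\sigma]$ by one term, namely the simplex
$[b_{F_j},\ldots,b_{F_1}]\subseteq F_1$. Over $F_1$ the factors $X_i$,
$i\in I(F_1)$, are collapsed. So $\rho$ maps the product of this simplex with the
$\xi_i$ to a set of dimension at most $p-1-\sum_{i\in I(F_1)}k_i$. By
\eqref{eqAdmissible} with $h=1$ and by \eqref{eqTau},
$\sum_{i\in I(F_1)}k_i\geqslant1$. Hence the extra term has zero direct image.

2) \emph{The chains in $\Phi(\A)$ are allowable.} Consider a singular stratum
\eqref{eqStrata} which meets the support of the image of our generator. Then
$F=P$ or $F=F_h$ for some $h$. Let $q_i$ be the codimension of $S_i$, and let
$\sum'$ denote the sum over all $i\notin I(F)$ with $q_i>0$. If $F=F_h$, the
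intersection has dimension at most
$$
j-h+\sum_{i\notin I(F)}k_i-{\sum}'\tau(q_i)
\leqslant p-\tau(q(F))-{\sum}'\tau(q_i)
\leqslant p-\tau\Bigl(q(F)+{\sum}'q_i\Bigr).
$$
The first inequality is \eqref{eqAdmissible} and the second is \eqref{eqTau}. If
$F=P$, the dimension is at most $p-\sum'\tau(q_i)\leqslant p-\tau(\sum'q_i)$.

Steps 1 and 2 show that $\Phi$ is a chain map $B\to IC(Z)$.

3) \emph{The filtrations.} Let $U_r\subseteq P$ be the union of the relative
interiors of the faces of codimension at most $r$, and $Z_r=\pi^{-1}(U_r)$. These
are open sets, $Z_n=Z$, and $\Phi(B_r)\subseteq IC(Z_r)$. For $r=0$ we have
$Z_0=\relint P\times\prod X_i$, and $\Phi\colon B_0\to IC(Z_0)$ is the cross
product placed over $b_P$. It is a quasi-isomorphism by (a) and (c). This proves
the claim for $n=0$. We proceed by induction on $n$, and it remains to show that
\begin{equation}\label{eqGraded}
\Phi\colon B_r/B_{r-1}\to IC(Z_r)/IC(Z_{r-1})
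\end{equation}
is a quasi-isomorphism for $r\geqslant1$.

4) \emph{The quotients.} The open stars $V_F$ with $c(F)=r$ are pairwise
disjoint, lie in $U_r$ and cover $U_r\setminus U_{r-1}$. The set
$V_F\cap U_{r-1}$ is given by $s>0$. By lemma \ref{lemLocal} and by (a), (b), (c)
the group $IH_*(Z_r,Z_{r-1})$ is, up to the shift by one,
\begin{equation}\label{eqRight}
\bigoplus_{c(F)=r}IH_{\geqslant\tau(q(F))-1}(Y_F)\otimes
\bigotimes_{i\notin I(F)}IH_*(X_i).
\end{equation}
Here the cycles $\zeta$ in $Y_F$ and $\xi_i$ in $X_i$ correspond to the relative
cycle $b_F\times c\zeta\times\prod\xi_i$, where $c\zeta$ is the cone over $\zeta$
with $0\leqslant s\leqslant1/2$. By lemma \ref{lemFiltration} the homology of
$B_r/B_{r-1}$ is, up to the same shift,
\begin{equation}\label{eqLeft}
\bigoplus_{c(F)=r}H_{\geqslant\tau(q(F))-1}\bigl(B(P/F;(A_i)_{i\in I(F)})\bigr)
\otimes\bigotimes_{i\notin I(F)}IH_*(X_i).
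\end{equation}

Let $\Phi_F$ be the map $\Phi$ for $P/F$, built on the subdivision which comes
from $N_F$. Take cycles $\eta\in T_F$ and $\xi_i\in A_i$, $i\notin I(F)$. For any
flag $\sigma'$ of $P/F$ the simplex $[F\ast\sigma']$ is the cone with apex $b_F$
over $[\sigma']\subseteq N_F$. Therefore
$\Phi(F\ast\eta\otimes\bigotimes\xi_i)$ is, up to sign, the product of
$\prod\xi_i$ with the cone over $\Phi_F(\eta)$, where now
$0\leqslant s\leqslant1$.

The part $1/2\leqslant s\leqslant1$ of this chain is a cylinder over the
allowable cycle $\Phi_F(\eta)\times\prod\xi_i$. Each segment of the cylinder lies
in one stratum, of the same codimension as the corresponding stratum of
$Y_F\times\prod_{i\notin I(F)}X_i$. So this part belongs to $IC(Z_{r-1})$.

Hence the map from \eqref{eqLeft} to \eqref{eqRight} induced by \eqref{eqGraded}
is, up to signs, the direct sum of the maps $(\Phi_F)_*\otimes\mathrm{id}$. Since
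$\dim P/F<n$, these are isomorphisms by the induction hypothesis.
\end{proof}

\begin{rem}
The choice of a middle perversity was used only in the first inequality of
\eqref{eqTau} and in (c). Neither is an issue when all $X_i$ are manifolds with
the trivial stratification. In that case the proof works for any
Goresky--MacPherson perversity $\bar p$, if one puts $\tau(q)=q-\bar p(q)$ and
takes \eqref{eqAdmissible} as the definition of admissibility.
\end{rem}

\section{Multigraded intersection Betti numbers}\label{sectBetti}

The map $e_i\colon\Z_P\to\Z_P$ which replaces $z_i$ by $|z_i|$ sends each stratum
to itself. These maps induce commuting idempotents of $IH_*(\Z_P)$. For
$J\subseteq[m]$ let $IH_{p,J}(\Z_P)\subseteq IH_p(\Z_P)$ be the subspace on which
$e_i$ acts by zero for $i\in J$ and identically for $i\notin J$. Let $w^J$ be the
vector with $w^J_i=-1$ for $i\in J$ and $w^J_i=1$ for $i\notin J$.

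\begin{thm}\label{thmHochster}
For any section $P\subseteq\triangle_{[m]}$ of dimension $n$
$$
IH_p(\Z_P)=\bigoplus_{J\subseteq[m]}IH_{p,J}(\Z_P),\qquad
IH_{p,J}(\Z_P)\cong W_{p-|J|}(P;w^J).
$$
Moreover, $IH^0_{p,J}(\Z_P)\cong IH^1_{m+n-p,\,[m]\setminus J}(\Z_P)^*$.
\end{thm}

\begin{proof}
Apply theorem \ref{thmMain} to $X_i=S^1$. Only $k_i\in\{0,1\}$ contribute, and
$d-2k=w^J$ for $J=\{i\mid k_i=1\}$. The map $e_i$ is induced by a constant map of
the $i$-th circle, which is the identity on $H_0$ and zero on $H_1$. The last
statement follows from proposition \ref{propDuality}, since
$-w^J=w^{[m]\setminus J}$.
\end{proof}

For simple $P$ proposition \ref{propSimple} turns this into formula
\eqref{eqHochster}.

The total Betti number of a moment-angle manifold is at least $2^{m-n}$, as shown
by Yu.\,Ustinovsky \cite{Ust} and by X.\,Cao and Z.\,L\"u \cite{CL}. For
intersection homology one simple vertex is enough.

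\begin{prop}\label{propBound}
If $P$ has a simple vertex, then $\dim IH_*(\Z_P)\geqslant2^{m-n}$.
\end{prop}

\begin{proof}
For $n=0$ the space $\Z_P$ is a torus, so let $n\geqslant1$. Let $v$ be a simple
vertex and $I=I(v)$; thus $|I|=n$. Denote by $\chi(J)$ the Euler characteristic
of $W_*(P;w^J)$. By lemma \ref{lemFiltration}
$$
\chi(J)=1-\sum_F\chi(T_F),
$$
where the sum is over the proper faces and the term of $F$ depends only on
$J\cap I(F)$.

Fix $J_0\subseteq[m]\setminus I$ and form the sum
$\sum_{J_1\subseteq I}(-1)^{|J_1|}\chi(J_0\cup J_1)$. If $F\neq v$, then
$I\not\subseteq I(F)$, so the term of $F$ cancels in this sum. The constant term
cancels as well. Now apply proposition \ref{propSimple} to $P/v=\triangle_I$. If
$\varnothing\neq J_1\neq I$, the weighted homology of $P/v$ vanishes. If
$J_1=\varnothing$, it lies in degree $0$ and is removed by the truncation. If
$J_1=I$, it is one-dimensional and nothing is truncated.

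So the sum equals $\pm1$, and $W_*(P;w^{J_0\cup J_1})\neq0$ for some $J_1$. There
are $2^{m-n}$ choices of $J_0$.
\end{proof}

\section{Intersection Betti numbers of the compositions}\label{sectComp}

Consider the generating functions
$$
\I_P(s,\bar t)=\sum_{p,J}\dim IH_{p,J}(\Z_P)\,s^p\prod_{i\in J}t_i,\qquad
W_P(s;w)=\sum_j\dim W_j(P;w)\,s^j .
$$
Let $\I_P^{(k)}$ be the sum of the terms of $\I_P$ which have degree $k$ in $s$.

\begin{thm}\label{thmComposition}
Let $P\subseteq\triangle_{[m]}$ and $P_i\subseteq\triangle_{[l_i]}$ be sections,
$d_i=l_i+\dim P_i$, and $\bar t=(\bar t_1,\ldots,\bar t_m)$, where
$\bar t_i=(t_{i1},\ldots,t_{il_i})$. Then
\begin{equation}\label{eqComposition}
\I_{P(P_1,\ldots,P_m)}(s,\bar t)=\sum_{k\in\Zo^m_{\geqslant0}}W_P(s;d-2k)
\prod_{i=1}^m\I_{P_i}^{(k_i)}(s,\bar t_i).
\end{equation}
Split $\I_{P_i}(s,\bar t_i)=L_i+H_i$, where $H_i$ is the sum of the
$\I^{(k)}_{P_i}$ with $2k>d_i-\eps$. If $P$ is simple, then
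\begin{equation}\label{eqCompositionSimple}
\I_{P(P_1,\ldots,P_m)}(s,\bar t)=L_1\cdots L_m\cdot
\I_P\Bigl(s,\frac{H_1}{sL_1},\ldots,\frac{H_m}{sL_m}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Apply theorem \ref{thmMain} to $X_i=\Z_{P_i}$ and use example
\ref{exComposition}. The map $e_{ij}$ of $\Z_{P(P_1,\ldots,P_m)}$ is induced by
the map $e_j$ of $\Z_{P_i}$. So the isomorphism respects the multigradings, which
gives \eqref{eqComposition}.

If $P$ is simple, then by proposition \ref{propSimple} the polynomial
$W_P(s;d-2k)$ equals $W_P(s;w^J)$ for $J=\{i\mid2k_i>d_i-\eps\}$. Hence the right
side of \eqref{eqComposition} is
$$
\sum_{J\subseteq[m]}W_P(s;w^J)\prod_{i\in J}H_i\prod_{i\notin J}L_i .
$$
By theorem \ref{thmHochster} we have
$\I_P=\sum_JW_P(s;w^J)\prod_{i\in J}(st_i)$, and \eqref{eqCompositionSimple}
follows.
\end{proof}

\begin{rem}
The formula of \cite[sect.~7]{Ayz} for ordinary Betti numbers, written in the
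present variables, has the shape \eqref{eqCompositionSimple} with $L_i=1$. There
only the class of a point is separated from the rest, while here the homology of
$\Z_{P_i}$ is cut in the middle. If $P$ is not simple, \eqref{eqComposition} also
takes into account how far each class is from the middle.
\end{rem}

\begin{ex}
The join $P_1\ast\ldots\ast P_m$ is the composition with $P=\triangle_{[m]}$, and
$\I_{\triangle_{[m]}}=1+s^{2m-1}t_1\cdots t_m$. Therefore
$$
\I_{P_1\ast\ldots\ast P_m}=L_1\cdots L_m+s^{m-1}H_1\cdots H_m .
$$
The square pyramid is the join of a square and a point. Setting all $t_{ij}=1$ we
get $1+2s^3+s^8$ for $\eps=0$ and $1+2s^5+s^8$ for $\eps=1$. So the two middle
perversities may give different answers.
\end{ex}

\begin{ex}
Let $Q$ be the join of $r$ three-dimensional cubes. It has $6r$ facets and
dimension $4r-1$, and $\Z_Q$ is the join of $r$ copies of $(S^3)^3$. The ordinary
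homology of $\Z_Q$ has total dimension $1+7^r$. The Poincar\'e polynomial of its
intersection homology is
$$
(1+3s^3)^r+s^{r-1}(3s^6+s^9)^r .
$$
The total dimension is $2^{2r+1}$, which is the number $2^{m-n}$ for $Q$. For
$r\geqslant2$ the polytope $Q$ has no simple vertices.
\end{ex}

Finally consider the iterated polytope
$P(l_1,\ldots,l_m)=P(\triangle_{[l_1]},\ldots,\triangle_{[l_m]})$ of
\cite{BBCGit}, \cite{Ayz}. Give the index $i$ the weight $a_i=2l_i-1$, and put
$a(J)=\sum_{i\in J}a_i$. Let $M_J$ be the poset of those proper faces of $P$ at
which $J$ has the weighted majority:
$$
M_J=\{F\mid a(I(F)\cap J)>a(I(F)\setminus J)\}.
$$
We call the array $(l_1,\ldots,l_m)$ \textbf{generic} if for every proper face
$F$ each of the sums $\sum_{i\in I(F)}\pm a_i$ is at least $c(F)$ in absolute
value.

\begin{cor}\label{corMajority}
For a generic array and for both middle perversities
$$
IH_p(\Z_{P(l_1,\ldots,l_m)})\cong\bigoplus_{J\subseteq[m]}\Hr_{p-a(J)-1}(M_J).
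$$
\end{cor}

\begin{proof}
We have $\Z_{\triangle_{[l_i]}}=S^{a_i}$. So the weights in theorem
\ref{thmMain} are $w_i=-a_i$ for $i\in J$ and $w_i=a_i$ for $i\notin J$, where
$J=\{i\mid k_i=a_i\}$. Now apply proposition \ref{propMajority}.
\end{proof}

Let $P$ be a natural stochastic polytope, so that $[m]$ is the vertex set of the
dual polytope $P^*$. Pull the vertices of $P^*$ in the order $m,m-1,\ldots,1$.
The result is a simplicial polytope, whose simple dual we denote by $P'$. The
complex $K_{P'}$ triangulates $\partial P^*$. Each proper face $G$ of $P^*$ is
triangulated as the cone, with apex at the largest vertex of $G$, over the faces
of $G$ which miss this vertex.

\begin{cor}\label{corPulling}
Let $l_i=2^{i-1}$. Then
$$
IH_*(\Z_{P(l_1,\ldots,l_m)})\cong H_*(\Z_{P'(l_1,\ldots,l_m)}).
$$
Thus every polytope has an iteration whose intersection Betti numbers are the
Betti numbers of a moment-angle manifold.
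\end{cor}

\begin{proof}
Here $a_i=2^i-1$. If $i$ is the largest element of a nonempty set $I$, then
$$
a_i-a(I\setminus\{i\})\geqslant(2^i-1)-(2^i-2)+(|I|-1)=|I| .
$$
Since $|I(F)|\geqslant c(F)$, the array is generic. Passing to dual faces, we
identify $M_J$ with the poset of proper faces of $P^*$ whose largest vertex lies
in $J$.

Send a nonempty simplex of $(K_{P'})_J$ to the smallest face of $P^*$ which
contains it. The simplex contains the largest vertex of that face, so we get an
order-preserving map to $M_J$. For $G\in M_J$ the simplices of $(K_{P'})_J$
contained in $G$ form a cone. By Quillen's fibre lemma \cite{Qu} the map is a
homotopy equivalence. Hence corollary \ref{corMajority} gives
$$
IH_p(\Z_{P(l_1,\ldots,l_m)})\cong\bigoplus_J\Hr_{p-a(J)-1}((K_{P'})_J).
$$
By theorem \ref{thmMain} and proposition \ref{propSimple} the right side is the
intersection homology of $\Z_{P'(l_1,\ldots,l_m)}$. This space is a manifold,
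because an iteration of a simple polytope is simple \cite{BBCGit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agn} G.\,Agnarsson, \textit{The flag polynomial of the Minkowski sum of
simplices}, arXiv:1006.5928.

\bibitem{ALL} E.\,Artal Bartolo, S.\,L\'opez de Medrano, M.\,T.\,Lozano,
\textit{On generic singularities of intersections of ellipsoids: the octahedron},
arXiv:2403.20286.

\bibitem{Ayz} A.\,Ayzenberg, \textit{Composition of simplicial complexes,
polytopes and multigraded Betti numbers}, arXiv:1301.4459.

\bibitem{AB} A.\,A.\,Ayzenberg, V.\,M.\,Buchstaber, \textit{Moment-angle complexes
and polyhedral products for convex polytopes}, arXiv:1010.1922; see also Proc.
Steklov Inst. Math. 275 (2011).

\bibitem{BBCG} A.\,Bahri, M.\,Bendersky, F.\,R.\,Cohen, S.\,Gitler, \textit{The
polyhedral product functor: a method of decomposition for moment-angle complexes,
arrangements and related spaces}, Adv. Math. 225 (2010), 1634--1668.

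\bibitem{BBCGit} A.\,Bahri, M.\,Bendersky, F.\,R.\,Cohen, S.\,Gitler, \textit{A
new topological construction of infinite families of toric manifolds implying fan
reduction}, arXiv:1011.0094v3.

\bibitem{BM} F.\,Bosio, L.\,Meersseman, \textit{Real quadrics in $\Co^n$, complex
manifolds and convex polytopes}, Acta Math. 197 (2006), 53--127.

\bibitem{BP} V.\,M.\,Buchstaber, T.\,E.\,Panov, \textit{Toric Topology}, Math.
Surveys and Monographs 204, Amer. Math. Soc., 2015.

\bibitem{CL} X.\,Cao, Z.\,L\"u, \textit{M\"obius transform, moment-angle complexes
and Halperin--Carlsson conjecture}, J. Algebraic Combin. 35 (2012), 121--140.

\bibitem{CGJ} D.\,C.\,Cohen, M.\,Goresky, L.\,Ji, \textit{On the K\"unneth formula
for intersection cohomology}, Trans. Amer. Math. Soc. 333 (1992), 63--69.

\bibitem{Fr} G.\,Friedman, \textit{Singular Intersection Homology}, Cambridge
University Press, 2020.

\bibitem{GHM} M.\,Goresky, G.\,Harder, R.\,MacPherson, \textit{Weighted
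cohomology}, Invent. Math. 116 (1994), 139--213.

\bibitem{GM1} M.\,Goresky, R.\,MacPherson, \textit{Intersection homology theory},
Topology 19 (1980), 135--162.

\bibitem{GM2} M.\,Goresky, R.\,MacPherson, \textit{Intersection homology II},
Invent. Math. 72 (1983), 77--129.

\bibitem{Hoch} M.\,Hochster, \textit{Cohen--Macaulay rings, combinatorics, and
simplicial complexes}, in Ring Theory II, Lecture Notes in Pure and Appl. Math.
26, Dekker, 1977, 171--223.

\bibitem{KK} Y.\,Koike, S.\,Kuroki, \textit{Equivariant intersection cohomology of
some $4$-dimensional locally standard $T$-pseudomanifolds}, arXiv:2611.19010.

\bibitem{Qu} D.\,Quillen, \textit{Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{St} R.\,Stanley, \textit{Generalized $H$-vectors, intersection cohomology
of toric varieties, and related results}, Adv. Stud. Pure Math. 11 (1987),
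187--213.

\bibitem{Ust} Yu.\,Ustinovsky, \textit{Toral rank conjecture for moment-angle
complexes}, arXiv:0909.1053.

\end{thebibliography}
\end{document}
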